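\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}

\title[Singular values from one commutator]{Singular values of model solution operators from one commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the singular value decomposition found by Aleman and Viola for evolution equations in creation-annihilation form, for every coefficient matrix and every complex time. A single commutator yields raising operators for the product of the solution operator with its adjoint, and these list the singular values. The proof uses no integral transform, no space of holomorphic functions and no tensor products.
\end{abstract}

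\maketitle

\section{Introduction}

On $L^2(\mathbb{R}^n)$, write $A_j = x_j + \partial_{x_j}$ and $A_j^* = x_j - \partial_{x_j}$. To a complex $n\times n$ matrix $M = (m_{jk})$ we attach the operator
\begin{equation}\label{eq.P}
	P = P_M = \frac{1}{2}\sum_{j,k=1}^n m_{jk}A_k^*A_j
\end{equation}
and the Cauchy problem
\begin{equation}\label{eq.evolution}
	\partial_t u + Pu = 0, \qquad u|_{t=0} = u_0.
\end{equation}
Aleman and Viola \cite{AV1} proved that its solution operator is, up to a unitary factor on each side, the exponential of a sum of harmonic oscillators determined by the singular values of $e^{-tM}$. Nothing is assumed about $M$ or $t\in\mathbb{C}$, so this operator may be unbounded. The aim of this note is to prove their theorem by linear algebra alone.

There are two established routes to the result. In \cite{AV1}, the Bargmann transform turns \eqref{eq.evolution} into a transport equation on a Hilbert space of entire functions. In second quantization \cite[Ch.~I]{Simon}, one identifies $L^2(\mathbb{R}^n)$ with a sum of spaces of symmetric tensors, on which the evolution acts by tensor powers of a matrix exponential; see \cite{CMG} for Ornstein-Uhlenbeck semigroups and \cite{ASS} for exact norms of Fokker-Planck propagators. Either way, one builds a second Hilbert space, proves that the identification is unitary, solves the equation there, and lifts the unitary factors of $e^{-tM}$ to unitary operators.

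We need neither the second space nor the lift. The squared singular values of a matrix $T$ are the eigenvalues of $TT^*$, and eigenvalues can be read from any basis of eigenvectors, without knowing their lengths or angles. We obtain such a basis by applying raising operators to the Gaussian.

The ingredients are classical. The method of raising operators is Dirac's \cite[Sec.~34]{Dirac}, and Leen, Friel and Nielsen \cite{LFN} use it to find the eigenfunctions of Fokker-Planck generators with diagonalizable drift. The relation \eqref{eq.intertwine} below is a standard identity of second quantization. Closest in strategy is the work of Viola \cite{Viola}, who treats compact evolutions of general quadratic operators by composing them with their adjoints, relying on a composition law for such evolutions and on metaplectic operators. Our contribution is only to observe that Dirac's method, applied to $TT^*$ rather than to the generator, proves the entire theorem of \cite{AV1}.

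We take for granted that the Hermite functions
\begin{equation}\label{eq.Hermite}
	h_\alpha = (2^{|\alpha|}\alpha!)^{-1/2}(A_1^*)^{\alpha_1}\cdots(A_n^*)^{\alpha_n}h_0, \qquad h_0 = \pi^{-n/4}e^{-|x|^2/2},
\end{equation}
indexed by $\alpha\in\mathbb{N}^n$, are an orthonormal basis of $L^2(\mathbb{R}^n)$. Let $\mathcal{H}$ be the space of their finite linear combinations, and let
\[
	E_m = \operatorname{span}\{h_\alpha : |\alpha| = m\}.
\]
For a \emph{row} vector $v\in\mathbb{C}^n$, let $C(v)$ be the linear combination of $A_1^*,\dots,A_n^*$ whose coefficients are the entries of $v$. The operators $C(v)$ commute and send $E_m$ into $E_{m+1}$. Since $[A_k^*A_j, A_\ell^*] = 2\delta_{j\ell}A_k^*$ and $A_jh_0 = 0$,
\begin{equation}\label{eq.commutator}
	[P, C(v)] = C(vM), \qquad Ph_0 = 0.
\end{equation}

By \eqref{eq.commutator} and induction on $m$, the operator $P$ preserves each of the finite-dimensional spaces $E_m$. For data in $\mathcal{H}$, the problem \eqref{eq.evolution} is thus a finite linear system, solved by the matrix exponential $e^{-tP}$. Integration by parts shows that the adjoint of $P_M$ on $E_m$ is $P_{M^*}$.

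\begin{example}\label{ex.FP}
For $a\in\mathbb{R}$, the matrix
\[
	M_a = \begin{pmatrix} 0 & -a \\ a & 1\end{pmatrix}
\]
gives the kinetic Fokker-Planck operator $\frac12(x_2^2-\partial_{x_2}^2-1) + a(x_1\partial_{x_2}-x_2\partial_{x_1})$, the motivating example in \cite{AV1}.
\end{example}

\section{Results}

We first state the theorem in its full generality.

\begin{theorem*}[Aleman and Viola \cite{AV1}]
Let $M$ be any complex $n\times n$ matrix, let $t\in\mathbb{C}$, and list the singular values of $e^{-tM}$ with multiplicity as $0<\sigma_1\leq\dots\leq\sigma_n$. Put
\[
	Q = \frac12\sum_{j=1}^n(\log\sigma_j)(x_j^2-\partial_{x_j}^2-1).
\]
Then the solution operator $e^{-tP}$ of \eqref{eq.evolution} on $\mathcal{H}$ has a closed, densely defined extension $\exp(-tP)$ such that
\begin{equation}\label{eq.SVD}
	\mathcal{U}_1\exp(-tP)\,\mathcal{U}_2^* = \exp Q
\end{equation}
for some unitary operators $\mathcal{U}_1,\mathcal{U}_2$ on $L^2(\mathbb{R}^n)$ which map every $E_m$ onto itself.
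\end{theorem*}

\begin{remark*}
The operator $Q$ is \eqref{eq.P} for the matrix $\operatorname{diag}(\log\sigma_j)$, so \eqref{eq.commutator} gives $Qh_\alpha = (\log\sigma^\alpha)h_\alpha$, where $\sigma^\alpha = \prod_j\sigma_j^{\alpha_j}$. Hence $\exp Q$ is the self-adjoint diagonal operator $h_\alpha\mapsto\sigma^\alpha h_\alpha$, defined on those $u$ for which $\sum\sigma^{2\alpha}|\langle u,h_\alpha\rangle|^2<\infty$. The identity \eqref{eq.SVD} includes equality of domains.
\end{remark*}

\begin{proof}
Write $F = e^{-tM}$, and $T = e^{-tP}$ on $\mathcal{H}$. By \eqref{eq.commutator}, the map
\[
	e^{sP}C(ve^{-sM})e^{-sP} : E_m\to E_{m+1}
\]
has derivative zero with respect to $s\in\mathbb{C}$. Comparing $s=0$ with $s=t$, and recalling that $Ph_0=0$, we get
\begin{equation}\label{eq.intertwine}
	TC(v) = C(vF)T, \qquad Th_0 = h_0.
\end{equation}
The adjoint of $T$ on each $E_m$ is $T^* = e^{-\bar tP_{M^*}}$, so \eqref{eq.intertwine} also holds with $T^*$ and $F^* = e^{-\bar tM^*}$ in place of $T$ and $F$. Therefore
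\begin{equation}\label{eq.ladder}
	TT^*C(v) = C(vF^*F)\,TT^*, \qquad TT^*h_0 = h_0.
\end{equation}

Choose a basis of row vectors $v_1,\dots,v_n$ with $v_jF^*F = \sigma_j^2v_j$. By \eqref{eq.ladder}, moving $TT^*$ past $C(v_j)$ produces a factor $\sigma_j^2$, so
\begin{equation}\label{eq.eigenvectors}
	\varphi_\alpha = C(v_1)^{\alpha_1}\cdots C(v_n)^{\alpha_n}h_0
	\quad\text{satisfies}\quad
	TT^*\varphi_\alpha = \sigma^{2\alpha}\varphi_\alpha.
\end{equation}
Each $A_k^*$ is a linear combination of the commuting operators $C(v_j)$, so by \eqref{eq.Hermite} the $\varphi_\alpha$ with $|\alpha|=m$ span $E_m$. There are $\dim E_m$ of them, so they are a basis. Thus the singular values of $T|_{E_m}$, with multiplicity, are the numbers $\sigma^\alpha$ with $|\alpha|=m$.

Take a singular value decomposition of each matrix $T|_{E_m}$, and form the orthogonal sums over $m$ of the unitary factors. This gives unitary operators $\mathcal{U}_1,\mathcal{U}_2$ on $L^2(\mathbb{R}^n)$, preserving every $E_m$, such that
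\[
	\mathcal{U}_1T\,\mathcal{U}_2^*h_\alpha = \sigma^\alpha h_\alpha \qquad\text{for all }\alpha.
\]
In other words, $\mathcal{U}_1T\,\mathcal{U}_2^*$ is the restriction of $\exp Q$ to $\mathcal{H}$. The closure of this restriction is $\exp Q$, as one sees by truncating Hermite expansions. Hence $T$ is closable, and its closure $\exp(-tP)$ satisfies \eqref{eq.SVD}.
\end{proof}

The corollaries below play no part in the proof. The first two show that it recovers the same operator as \cite{AV1}, and that the unitary factors can still be made explicit.

\begin{corollary}\label{cor.unique}
Only one extension of $e^{-tP}$ has the properties in the Theorem. If $u^{(m)}$ denotes the component of $u\in L^2(\mathbb{R}^n)$ in $E_m$, this extension is
\[
	\exp(-tP)u = \sum_{m=0}^\infty e^{-tP}u^{(m)},
\]
defined exactly when $\sum_m\|e^{-tP}u^{(m)}\|^2<\infty$.
\end{corollary}

\begin{proof}
The operator $\exp Q$ is the orthogonal sum of its restrictions to the $E_m$, on the maximal domain. Since $\mathcal{U}_1$ and $\mathcal{U}_2$ preserve each $E_m$, the same is true of any operator satisfying \eqref{eq.SVD}. For an extension of $e^{-tP}$, these restrictions are the matrices $e^{-tP}|_{E_m}$.
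\end{proof}

\begin{remark*}
Under the Bargmann transform, the $u^{(m)}$ become the homogeneous Taylor terms of an entire function $f$. The condition in the corollary then says that $f(e^{-tM}z)$ lies in the Fock space, which is how the domain is defined in \cite{AV1}. Our proof also shows that $\mathcal{H}$ is a core, a question which \cite{AV1} leaves to the companion paper \cite[Thm.~1.1]{AV2}.
\end{remark*}

\begin{corollary}\label{cor.explicit}
In the proof of the Theorem, take the $v_j$ orthonormal and put $w_j = \sigma_j^{-1}v_jF^*$. Define $\psi_\alpha$ from the $w_j$ as $\varphi_\alpha$ is defined from the $v_j$ in \eqref{eq.eigenvectors}. Then \eqref{eq.SVD} holds with the unitary operators determined by
\[
	\mathcal{U}_1\varphi_\alpha = \mathcal{U}_2\psi_\alpha = (2^{|\alpha|}\alpha!)^{1/2}h_\alpha.
\]
\end{corollary}

\begin{proof}
We have $[C(v_j)^*,C(v_k)] = 2\delta_{jk}$ and $C(v_j)^*h_0=0$. Hence $C(v_j)^*\varphi_\alpha = 2\alpha_j\varphi_{\alpha-e_j}$, where $e_j$ is the $j$th unit multi-index and the right side is zero if $\alpha_j=0$. Induction gives $\langle\varphi_\alpha,\varphi_\beta\rangle = 2^{|\alpha|}\alpha!\,\delta_{\alpha\beta}$. The same formula holds for the $\psi_\alpha$, because $w_jw_k^* = (\sigma_j\sigma_k)^{-1}v_jF^*Fv_k^* = \delta_{jk}$. So $\mathcal{U}_1$ and $\mathcal{U}_2$ are unitary and preserve each $E_m$. Finally $w_jF = \sigma_jv_j$, so \eqref{eq.intertwine} gives $T\psi_\alpha = \sigma^\alpha\varphi_\alpha$, and we take closures as before.
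\end{proof}

The criteria of \cite{AV1} for boundedness and compactness, and the exact rate of return to equilibrium found there, can be read from the blocks.

\begin{corollary}\label{cor.norms}
Boundedness of $\exp(-tP)$ is equivalent to $\|e^{-tM}\|\leq1$, and compactness is equivalent to $\|e^{-tM}\|<1$. In the bounded case, its restriction to $(E_0\oplus\dots\oplus E_N)^\perp$ has norm $\|e^{-tM}\|^{N+1}$.
\end{corollary}

\begin{proof}
The block on $E_m$ has norm $\sigma_n^m = \|e^{-tM}\|^m$. The norm of an orthogonal sum of finite matrices is the supremum of their norms, and the sum is compact exactly when those norms tend to zero.
\end{proof}

\section{Further directions and an example}

After its first paragraph, the proof of the Theorem uses only \eqref{eq.ladder} and the invariance of the $E_m$. It therefore applies unchanged to a product $T = e^{-t_1P_{M_1}}\cdots e^{-t_rP_{M_r}}$ on $\mathcal{H}$, with $F = e^{-t_rM_r}\cdots e^{-t_1M_1}$, since \eqref{eq.intertwine} holds for both $(T,F)$ and $(T^*,F^*)$ by iteration. It does not directly cover the wider class of quadratic operators in \cite{AV2}. There the invariant energy levels need not be orthogonal, and then the adjoint need not preserve them.

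\begin{example}
We return to Example \ref{ex.FP}, with $t$ real. The traceless matrix $K = M_a-\frac12$ satisfies $K^2=\omega^2$, where $\omega^2 = \frac14-a^2$. Hence
\[
	e^{-tM_a} = e^{-t/2}(c-sK), \qquad c = \cosh\omega t, \qquad s = \frac{\sinh\omega t}{\omega},
\]
with $s=t$ if $\omega=0$. The real matrix $c-sK$ has determinant $1$, and the squares of its entries sum to $2+s^2$. Its singular values are therefore $e^{\pm\theta}$, where $\sinh\theta = |s|/2$. By the Theorem, the solution operator has on $E_m$ the singular values
\[
	\exp\left(-\frac{mt}{2}+(2k-m)\theta\right), \qquad k=0,\dots,m.
\]
For $t\geq0$ we have $\|e^{-tM_a}\|\leq1$, because $M_a+M_a^*\geq0$. Corollary \ref{cor.norms} then shows that the norm on $E_0^\perp$ is $e^{\theta-t/2}$. This is the norm computed, in another normalization, by Gadat and Miclo \cite{GM}.
\end{example}

\end{document}
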